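\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\G{\Gamma}
\newcommand\X{\mathfrak{X}}
\newcommand\M{\mathcal{M}}
\newcommand\HGG{\Hom(\G,G)}
\newcommand\HGK{\Hom(\G,K)}
\newcommand\HKN{\Hom_{\mathrm{KN}}(\G,G)}
\newcommand\inv{^{-1}}
\newcommand\dbar{\bar\partial}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{The topology of K\"ahler group representations}
\author{Claude}
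\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be the fundamental group of a compact K\"ahler manifold $X$, and let $K$ be a maximal compact subgroup of a connected complex reductive group $G$. We prove that $\HGG$ deformation retracts onto $\HGK$ if and only if every representation of $\G$ in $G$ has virtually solvable image. The main step is an existence theorem in Hodge theory: if one such representation is not virtually solvable, then $X$ carries a non-unitary complex variation of Hodge structure with monodromy in $G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a finitely generated group, let $G$ be a complex reductive algebraic group and let $K<G$ be a maximal compact subgroup. Evaluation on a finite generating set $S$ makes $\HGG$ an affine subvariety of $G^S$, and $\HGK$ a compact subset of it. The polar decomposition deforms $G^S$ onto $K^S$, but it does not respect the relations of $\G$. The basic problem of the subject is to decide for which groups $\HGG$ can be deformed onto $\HGK$ all the same. Florentino--Lawton \cite{FL} pose the corresponding problem for the character varieties
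$$\X(\G,K):=\HGK/K\ \subset\ \X(\G,G):=\HGG/\!\!/G,$$
and call $\G$ \emph{flawed} when these admit such a deformation for every connected $G$.

The problem has been attacked one family of groups at a time. Retractions were constructed by Pettet--Souto \cite{PS} for free abelian groups, by Bergeron \cite{Be} for nilpotent groups, by Bergeron--Silberman \cite{BS} for the Baumslag--Solitar groups $\mathrm{BS}(p,q)$ with $p,q$ coprime and $|p|\ne|q|$, and by Florentino--Lawton \cite{FL} for free products of nilpotent groups. Biswas--Florentino \cite{BF2} proved that virtually nilpotent K\"ahler groups are flawed. In the other direction, the group of a closed orientable surface of genus at least two is not flawed, by Biswas--Florentino \cite{BF1} and Florentino--Gothen--Nozad \cite{FGN}.

Here we solve the problem for \emph{K\"ahler groups}, the fundamental groups of compact connected K\"ahler manifolds. This class contains the fundamental groups of all smooth complex projective varieties, and the examples above show that both answers occur in it. The solution holds for each connected target group separately.

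\begin{thm}\label{main}
Let $X$ be a compact connected K\"ahler manifold and let $\G=\pi_1(X)$. For a connected complex reductive group $G$ with maximal compact subgroup $K$, the following are equivalent.
\begin{enumerate}
\item $\HGK$ is a strong deformation retract of $\HGG$.
\item The inclusion $\X(\G,K)\subset\X(\G,G)$ is an isomorphism on rational cohomology.
\item Every representation $\G\to G$ underlying a polarized complex variation of Hodge structure on $X$ is conjugate into $K$.
\item Every representation $\G\to G$ has virtually solvable image.
\end{enumerate}
\end{thm}

\begin{cor}\label{flawed}
A K\"ahler group is flawed if and only if all of its finite-dimensional complex representations have virtually nilpotent image. In particular, the flawed K\"ahler groups that are linear over $\C$ are exactly the virtually nilpotent ones.
\end{cor}

The theorem of \cite{BS} rests on the fact that the linear representations of the groups considered there are solvable. Theorem \ref{main} says that, for K\"ahler groups, virtual solvability is the only possible reason for a retraction to exist. Free groups show that this is false for general groups.

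Most of the work goes into the implication (3)$\Rightarrow$(4), which we restate because of its independent interest.

\begin{thm}\label{hodge}
Let $X$ and $G$ be as in Theorem \ref{main}. If some representation $\pi_1(X)\to G$ is not virtually solvable, then $X$ carries a non-unitary polarized complex variation of Hodge structure with monodromy in $G$.
\end{thm}

In particular, the universal cover of $X$ then has a non-constant period map. This should be compared with Simpson's theorem \cite{S1} that every representation deforms to a variation of Hodge structure. That theorem does not prevent the variation from being unitary, or even trivial. On a curve, non-unitary variations are supplied by uniformization. In higher dimension there is no such supply, and our proof is indirect.

The argument runs as follows.
\begin{enumerate}
\item Kempf--Ness theory shows that (4) implies (1). Localization for the circle action on Higgs bundles leads from (1), through (2), to (3).
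\item If (4) fails, we reduce to a projective $X$. We then use $\ell$-adic companions, in the manner of Esnault--Groechenig \cite{EG}, to find an \emph{unbounded} representation with semisimple Zariski closure.
\item We restrict representations to a curve in $X$. Their image in Hitchin's moduli space may be very singular, but we cover it by hyperk\"ahler manifolds on which Hitchin's Hamiltonians still commute.
\item This yields a maximum principle comparing the norm of a Higgs field with the norm of its eigenvalues. Under (3) the two norms must agree, which forces every representation with semisimple Zariski closure to be bounded.
\end{enumerate}
The last two steps contain the main new ideas.

\section{Background on Character Varieties and Higgs Bundles}

Reductive and semisimple groups may be disconnected unless we say otherwise. We realize $G$ as a subgroup of $\SL_n\C$ stable under $g\mapsto g^*$, with $K=G\cap\SU(n)$. A representation is \emph{reductive} if the Zariski closure of its image is reductive, and \emph{bounded} if its image is relatively compact. By Richardson \cite[Theorem 3.6]{Ri}, the reductive representations are those with closed conjugation orbit, so their conjugacy classes are the points of $\X(\G,G)$. By Vinberg \cite{Vi}, an inclusion $L\subset L'$ of reductive groups induces a finite morphism $\X(\G,L)\to\X(\G,L')$.

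Let $\HKN$ be the set of representations that minimize $\sum_{s\in S}\tr\rho(s)\rho(s)^*$ within their conjugacy class. It contains $\HGK$.

\begin{prop}[Kempf--Ness, Neeman, Schwarz; see \cite{Sc}]\label{KN}
A representation $\rho$ lies in $\HKN$ if and only if $\mu(\rho):=\sum_{s\in S}[\rho(s),\rho(s)^*]$ is orthogonal to the Lie algebra $\mathfrak g$. The set $\HKN$ meets only the closed orbits, and meets each in a single $K$-orbit. It is a $K$-equivariant strong deformation retract of $\HGG$, and $\HKN/K\to\X(\G,G)$ is a homeomorphism.\qed
\end{prop}

Now let $\G=\pi_1(X)$ with $X$ compact K\"ahler. By Corlette \cite{Co}, a representation $\rho\colon\G\to G$ is reductive exactly when there is a $\rho$-equivariant harmonic map $\widetilde X\to G/K$. Such a map is a metric on the associated flat bundle of rank $n$. It splits the flat connection as $\nabla+\theta+\theta^*$, with $\nabla$ unitary and $\theta$ of type $(1,0)$. The operator $\nabla^{0,1}$ defines a holomorphic bundle $E$, and $(E,\theta)$ is a \emph{Higgs bundle}: $\theta$ is holomorphic and $\theta\wedge\theta=0$. The representation is bounded if and only if $\theta=0$.

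\begin{prop}[Simpson {\cite[Section 1]{S1}}]\label{NAH}
This construction is an equivalence between reductive linear representations of $\G$ and polystable Higgs bundles with vanishing rational Chern classes. It preserves the underlying smooth bundles and is compatible with direct sums, tensor products and holomorphic pullback. Irreducible representations correspond to stable Higgs bundles, and flat sections to holomorphic sections annihilated by $\theta$.\qed
\end{prop}

Thus $\C^*$ acts on $\X(\G,\GL_n\C)$ by rescaling $\theta$. A reductive subgroup $L\subset\SL_n\C$ is the pointwise stabilizer of its invariant vectors in the tensor powers of $\C^n$. When $\rho(\G)\subset L$, these vectors define holomorphic sections of the bundles $E^{\otimes m}$ annihilated by $\theta$, which we call the \emph{$L$-tensors}. They are also annihilated by $t\theta$, so the action of $\C^*$ preserves the property of having monodromy in $L$.

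For $|t|=1$, the rescaled Higgs bundle corresponds to the flat $G$-connection $\nabla+t\theta+\bar t\theta^*$. This defines an action of the circle on $\X(\G,G)$ itself, compatible with holomorphic pullback. We call a reductive representation \emph{Hodge} if its class is fixed by the circle. Since $\X(\G,G)\to\X(\G,\GL_n\C)$ has finite fibers, this may be tested in $\GL_n\C$. By \cite[Lemma 4.1 and Corollary 4.2]{S1}, the Hodge representations are those underlying a polarized complex variation of Hodge structure. Their Higgs bundles have a $\nabla$-parallel decomposition $E=\bigoplus E^p$ with $\theta(E^p)\subset E^{p-1}\otimes\Omega^1_X$.

\begin{lem}\label{continuity}
If $x_i\to x$ in $\X(\G,G)$ then, along a subsequence and up to gauge transformations, the pairs $(\nabla_i,\theta_i)$ converge smoothly to the pair associated with $x$. In particular, the circle action is continuous.
\end{lem}
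\begin{proof}
This is standard. By Proposition \ref{KN}, the $x_i$ have representatives in a compact subset of $\HGG$, so their harmonic maps have bounded energy. The Eells--Sampson estimate then bounds their derivatives. Translate the maps so that they all send a base point of $\widetilde X$ to the same point. By the Arzel\`a--Ascoli theorem and elliptic regularity, a subsequence converges smoothly, and the corresponding representations converge too. The limiting representation has an equivariant harmonic map, so it is reductive and represents $x$.
\end{proof}

Finally, let $C$ be a compact Riemann surface of genus at least two. On $\X(\pi_1C,\GL_n\C)$ we have the \emph{energy} and the \emph{Hitchin map}
$$f=\frac12\|\theta\|^2=\frac i2\int_C\tr(\theta\wedge\theta^*),\qquad h\colon\X(\pi_1C,\GL_n\C)\to B:=\bigoplus_{j=1}^nH^0\big(C,(\Omega_C^1)^{\otimes j}\big),$$
where $h$ records the characteristic polynomial of $\theta$. Both are continuous, and $h$ is equivariant when $\C^*$ acts on $B$ with weights $1,\dots,n$. The following facts are due to Hitchin \cite{H1}; see \cite{Fu,S2} for arbitrary rank.

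\begin{prop}\label{hitchin}
The map $h$ is proper. The locus $\M$ of irreducible representations is a hyperk\"ahler manifold $(\M,g,I,J)$ with the following properties.
\begin{enumerate}
\item $J$ is the complex structure of the character variety, and $I$ is that of the moduli space of Higgs bundles. The map $h$ and the action of $\C^*$ are $I$-holomorphic. The element $i\in\C^*$ carries $J$ to $\pm IJ$.
\item Tangent vectors are first-order deformations $(a,\phi)$ of the Higgs bundle $(\dbar_E,\theta)$, modulo the trivial ones $(\dbar\psi,[\theta,\psi])$. Along the representatives orthogonal to the trivial deformations, the metric on $E$ remains harmonic to first order, and $g$ is the $L^2$ metric on these representatives.
\item The $I$-holomorphic symplectic form $\varpi=g(J\cdot,\cdot)+i\,g(IJ\cdot,\cdot)$ is a constant multiple of $\int_C\tr(a\wedge\phi'-a'\wedge\phi)$.\qed
\end{enumerate}
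\end{prop}

From now on ``holomorphic'' refers to $I$ unless we specify otherwise. We also allow $\M$ to be a finite product of such manifolds, with the diagonal action of $\C^*$ and with $f$ and $h$ evaluated on the direct sum. Let $R$ be the vector field generating the flow $y\mapsto e^s\cdot y$, $s\in\mathbb R$. We say that $\theta$ is \emph{normal} if $[\theta,\theta^*]=0$.

\begin{cor}\label{identities}
Let $y\in\M$ and put $\varphi(s)=f(e^s\cdot y)$.
\begin{enumerate}
\item The gradient of $f$ is $R$. Moreover $\varphi'(0)=|R_y|^2\le2\varphi(0)$, with equality if and only if $\theta$ is normal.
\item If $\gamma$ is a holomorphic disc in $\M$ with $\gamma(0)=y$ and $\gamma'(0)=\pm JR_y$, then
$$\Delta(f\circ\gamma)(0)=2\varphi'(0)-\varphi''(0).$$
\end{enumerate}
\end{cor}
\begin{proof}
On orthogonal representatives we have $df(a,\phi)=\mathrm{Re}\langle\theta,\phi\rangle$, and $R$ is the orthogonal projection of $(0,\theta)$. So $R$ is the gradient of $f$ and $|R|^2\le\|\theta\|^2$. Equality means that $\langle\theta,[\theta,\psi]\rangle=0$ for every $\psi$, that is, that $\theta$ is normal.

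The form $\varpi$ has weight one, so the parallel form $\omega=g(J\cdot,\cdot)$ satisfies $\mathcal L_R\omega=\omega$. In terms of the Levi-Civita connection $D$, this reads $\omega(D_vR,w)+\omega(v,D_wR)=\omega(v,w)$. Taking $w=Jv$ gives
$$\Hess f(v,v)+\Hess f(Jv,Jv)=|v|^2,$$
and the same holds with $IJ$ in place of $J$. A holomorphic disc in a K\"ahler manifold is a harmonic map, so
$$\Delta(f\circ\gamma)(0)=\Hess f(JR,JR)+\Hess f(IJR,IJR)=2|R|^2-2\Hess f(R,R).$$
It remains to note that $\varphi''(0)=R(|R|^2)=2\Hess f(R,R)$.
\end{proof}

\section{The Main Theorem}

\subsection{Kempf--Ness Theory}
We begin with the easy direction. It holds for any finitely generated group and follows the strategy of \cite{Be,BS}: retract first to the Kempf--Ness set, where the representations have a simple form.

\begin{prop}\label{retraction}
If every representation $\G\to G$ has virtually solvable image, then $\HGK$ is a $K$-equivariant strong deformation retract of $\HGG$. Moreover, $\X(\G,K)$ is a strong deformation retract of $\X(\G,G)$.
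\end{prop}
\begin{proof}
We claim that each $\rho\in\HKN$ takes values in a $*$-stable algebraic subgroup of $G$ whose identity component is a torus. The Zariski closure $L$ of $\rho(\G)$ is reductive and virtually solvable, so $L^\circ$ is a torus. Its centralizer $N$ in $G^\circ$ is connected and reductive. Let $T\supset L^\circ$ be the identity component of the center of $N$, and let $\mathfrak t$ be its Lie algebra. Then $L'=LT$ is an algebraic group with identity component $T$, and $\mathfrak t$ is the space of $N$-invariants in $\mathfrak g$.

Conjugate all these objects by an element of $G$ so that $L'$ becomes $*$-stable, and let $\rho'$ be the resulting conjugate of $\rho$. Choose $\rho_1$ of minimal norm in the closure of $T\cdot\rho'$. It takes values in $L'$, it lies in the closed orbit $G\cdot\rho$, and $\mu(\rho_1)\perp\mathfrak t$. In the polar decomposition $\rho_1(s)=ua$, the positive factor $a$ lies in $T$. Hence $[\rho_1(s),\rho_1(s)^*]=ua^2u\inv-a^2$ commutes with $N$. Since $G$ is $*$-stable, orthogonal projection onto $\mathfrak g$ is $G$-equivariant. The projection of $\mu(\rho_1)$ therefore lies in $\mathfrak t$, and so it vanishes. By Proposition \ref{KN}, $\rho_1$ is $K$-conjugate to $\rho$, which proves the claim.

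Consider now the polar deformation $r_t(ue^A)=ue^{(1-t)A}$ of $G$ onto $K$. A subgroup as in the claim is the semidirect product of its unitary part and the vector group of its positive elements, so $r_t$ restricts to an endomorphism of it. Thus $(\rho,t)\mapsto r_t\circ\rho$ is a $K$-equivariant homotopy $\HKN\times[0,1]\to\HGG$. It fixes $\HGK$ and ends there. Concatenating it with the retraction of Proposition \ref{KN} gives the first assertion. Passing to $\HKN/K=\X(\G,G)$ gives the second.
\end{proof}

\subsection{Localization}
For curves, the use of non-unitary fixed points as an obstruction goes back to \cite{BF1,FGN}, who study the components of the nilpotent cone. The theory of transformation groups gives an argument valid on every compact K\"ahler manifold. Cohomology in this section is \v Cech cohomology.

\begin{prop}\label{localization}
In Theorem \ref{main}, (1) implies (2) and (2) implies (3).
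\end{prop}
\begin{proof}
Oliver \cite{Ol} proved that if a compact Lie group acts with finitely many orbit types on an acyclic finite-dimensional paracompact space, then the orbit space is acyclic. Under (1), this applies to the $K$-space obtained from $\HGG$ by collapsing $\HGK$ to a point. Hence $\HGK/K\to\HGG/K$ is an isomorphism on cohomology. The map $\HGG/K\to\X(\G,G)$ is a homotopy equivalence by Proposition \ref{KN}, and (2) follows.

Assume (2), and let $F\supset\X(\G,K)$ be the fixed set of the circle in $\X(\G,G)$. When the circle acts on a finite-dimensional separable metrizable space, the vanishing of the rational cohomology relative to a closed invariant subset passes to the fixed sets; this is Borel's localization theorem \cite[Section 3.2]{AP}. Thus $H^0(F,\X(\G,K);\Q)=0$. To conclude that $F=\X(\G,K)$, it suffices to show that the compact set $\X(\G,K)$ is open in $F$.

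Suppose that points $x_i\in F$ converge to a point of $\X(\G,K)$. By Lemma \ref{continuity} the $\theta_i$ tend to zero uniformly, and so do the curvatures $-[\theta_i,\theta_i^*]$ of the $\nabla_i$. The first Chern forms of the summands $E_i^p$ have integral periods, so these periods vanish for large $i$. The Higgs subbundles $\bigoplus_{q\le p}E_i^q$ then have degree zero, and by polystability they are direct summands. So $(E_i,\theta_i)$ is isomorphic to the associated graded Higgs bundle, whose Higgs field is zero. Hence $x_i\in\X(\G,K)$ for large $i$.
\end{proof}

\subsection{Finding an Unbounded Representation}
The remainder of the paper is devoted to Theorem \ref{hodge}. We first improve the given representation.

\begin{prop}\label{unbounded}
Let $X$ and $G$ be as in Theorem \ref{main}, and suppose that some representation $\G\to G$ is not virtually solvable. Then there are a smooth projective variety $X_0$ and a surjection $\G\to\G_0:=\pi_1(X_0)$ such that:
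\begin{enumerate}
\item Hodge representations of $\G_0$ pull back to Hodge representations of $\G$, and
\item some representation $\G_0\to G$ is unbounded and has semisimple Zariski closure.
\end{enumerate}
\end{prop}

This follows by applying the next three lemmas in turn.

\begin{lem}
If some representation $\G\to G$ is not virtually solvable, then there is one whose Zariski closure is semisimple and infinite.
\end{lem}
\begin{proof}
Projecting to a Levi factor, we obtain a representation $\rho$ whose Zariski closure $L$ is reductive, with $D=[L^\circ,L^\circ]$ non-trivial. Let $T$ be the identity component of the center of $L^\circ$. The group $L/D$ has a finite subgroup meeting every component \cite[Lemme 5.11]{BoS}. Its preimage $L_1\subset L$ has identity component $D$ and satisfies $L=TL_1$. Write $\rho(s)=t_sl_s$ accordingly, for $s\in S$.

For $t'\in T^S$ and a relator $w$, we have $w\big((t'_sl_s)_s\big)=\chi_w(t')\,w\big((l_s)_s\big)$, where $\chi_w\colon T^S\to T$ is an algebraic homomorphism. So the tuples $t'$ for which $s\mapsto t'_sl_s$ defines a representation form the coset of $t=(t_s)$ modulo $A=\bigcap_w\ker\chi_w$. Each $\chi_w(t)$ lies in the finite group $T\cap L_1$, so a power of $t$ lies in $A^\circ$. As $A^\circ$ is divisible, the coset contains an element $t'$ of finite order $m$. The corresponding representation takes values in the product of $L_1$ with the $m$-torsion of $T$, and it agrees with $\rho$ modulo $T$. Its Zariski closure therefore has identity component $D$.
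\end{proof}

\begin{lem}
If $\rho\colon\G\to G$ has semisimple Zariski closure, then it factors through a surjection $\G\to\pi_1(X_0)$, with $X_0$ smooth and projective, under which Hodge representations pull back to Hodge representations.
\end{lem}
\begin{proof}
Choose a finite Galois cover $X'\to X$, with group $Q$, such that $\rho(\pi_1X')$ is torsion-free and has connected Zariski closure. By a theorem of Zuo and Campana--Claudon--Eyssidieux \cite[Th\'eor\`eme 1]{CCE}, the restriction of $\rho$ factors through a dominant meromorphic map from $X'$ to a smooth projective variety. Hence it factors through the algebraic reduction $X'\dashrightarrow P$, where $P$ is a smooth projective model of the field of meromorphic functions on $X'$. By equivariant resolution, we may assume that $Q$ acts regularly on $P$, and that the map becomes holomorphic on a $Q$-equivariant K\"ahler modification $X''$ of $X'$. Its fibers are connected \cite[Section 3]{Ue}, so $\pi_1X'=\pi_1X''$ surjects onto $\pi_1P$.

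Let $W$ be a simply connected smooth projective variety with a free action of $Q$, as constructed by Serre \cite{Se}. Consider the holomorphic maps
$$X\longleftarrow(X''\times W)/Q\longrightarrow X_0:=(P\times W)/Q.$$
The left one is an isomorphism on fundamental groups, so it identifies the character varieties together with their circle actions. The right one is surjective on fundamental groups, with kernel $\ker(\pi_1X'\to\pi_1P)\subset\ker\rho$.
\end{proof}

The third lemma is an instance of the counting argument of Esnault--Groechenig \cite{EG}. That finiteness can replace cohomological rigidity in this argument is explained in \cite[Section 7]{Es}, and the use of Drinfeld's theorem to control Zariski closures follows Klevdal--Patrikis \cite{KP}.

\begin{lem}
Let $X$ be projective and $G$ connected. If $\rho_0\colon\G\to G$ has infinite semisimple Zariski closure $H$, then some representation $\G\to G$ with semisimple Zariski closure is unbounded.
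\end{lem}
\begin{proof}
Suppose that all such representations are bounded. Since $G$ is connected, we may use in this proof an embedding $G\subset\SL_n\C$ defined over $\Q$. Field automorphisms of $\C$ then permute the representations in $G$ with semisimple Zariski closure. The traces of these representations are therefore algebraic numbers, all of whose conjugates have absolute value at most $n$.

\emph{Finiteness.} We claim that the Zariski dense representations form a Zariski open subset of $\Hom(\G,H)$. Let $\mathfrak h$ be the Lie algebra of $H$, and let $\G'$ be the intersection of all subgroups of $\G$ of index at most $d$, for a large $d$ depending only on $H$. Consider the following open conditions on $\rho$: it surjects onto $H/H^\circ$, and $\rho(\G')$ spans the same subalgebra of $\End(\mathfrak h)$ as $H^\circ$. They are necessary for density. Conversely, they imply that the Lie algebra of the Zariski closure is an ideal. If this ideal missed a simple factor, then $\rho\inv(H^\circ)$ would act on that factor through a finite group. By Jordan's theorem $\G'$ would act on it through an abelian group, which contradicts the second condition. This proves the claim.

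A bounded regular function on a complex variety takes finitely many values, and finitely many trace functions separate the points of $\X(\G,\GL_n\C)$. Hence the Zariski dense representations $\G\to H$ fall into a finite set $\mathcal S$ of $\GL_n\C$-conjugacy classes. Having algebraic traces, these can all be realized over $\mathcal O_F[1/N]$, for some number field $F$ and integer $N$. In particular, after conjugation in $\GL_n\C$ we may take $H$ to be defined over $\Qb$.

\emph{Reduction modulo $p$.} Fix a finite place $v$ of $\Qb$. We will show that the members of $\mathcal S$ have $v$-integral traces. Choose a finite place $v'$ prime to $N$. The members of $\mathcal S$ take values in the profinite group $\GL_n(\mathcal O_{F,v'})$, whose order involves only finitely many primes. Spread $X$ out and choose a smooth projective specialization over a finite field, whose characteristic $p$ is not one of these primes and is prime to $v$. Let $\Pi^g\subset\Pi$ be its geometric and arithmetic fundamental groups. The profinite completion of $\G$ surjects onto $\Pi^g$, inducing an isomorphism on maximal prime-to-$p$ quotients \cite[Expos\'e X]{SGA}.

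For $w\in\{v,v'\}$, let $\mathcal S_w$ be the set of isomorphism classes of continuous representations $\Pi^g\to\GL_n(\Qb_w)$ with Zariski closure conjugate to $H$. Restriction to $\G$, together with an isomorphism $\Qb_w\cong\C$ over $\Qb$, embeds $\mathcal S_w$ in $\mathcal S$. The image consists of representations with $w$-integral traces. By the choice of $p$ we have $\mathcal S_{v'}=\mathcal S$, so it suffices to prove that $|\mathcal S_v|\ge|\mathcal S_{v'}|$.

A lift of Frobenius permutes the finite set $\mathcal S_{v'}$, and after extending the finite field it fixes every element $\rho$. It then acts on $\rho(\Pi^g)\subset H(\Qb_{v'})$ as conjugation by a matrix $g$ normalizing $H$. The outer automorphism group of $H$ is finite, so after a further extension we may take $g\in H(\Qb_{v'})$. Conjugation by $g$ preserves the lattice spanned by the compact group $\rho(\Pi^g)$ in the linear span of $H$. The conjugation action of $H$ on that span has finite kernel, so $g$ generates a relatively compact group. Thus $\rho$ extends to a continuous representation of $\Pi=\Pi^g\rtimes\widehat{\mathbb Z}$ with Zariski closure $H$.

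\emph{Companions.} The $w$-adic pro-semisimple completion of $\Pi$ is the inverse limit of the targets of its continuous Zariski dense homomorphisms to semisimple groups over $\Qb_w$. Drinfeld \cite[Theorem 1.4.1]{Dr} proved that these completions, for $w\nmid p$, are obtained by extension of scalars from a single group $\widehat\Pi$ over $\Qb$, compatibly with the projections to the group of components $\Pi$. Let $\widehat\Pi^g\subset\widehat\Pi$ be the preimage of $\Pi^g$. Over each $\Qb_w$ it is the Zariski closure of $\Pi^g$, because $\Pi/\Pi^g$ is abelian and connected semisimple groups are perfect.

The extensions constructed above therefore define representations of $\widehat\Pi$ whose restrictions to $\widehat\Pi^g$ are pairwise non-isomorphic and have images conjugate to $H$. Like all representations of a pro-reductive group over $\Qb$, they are defined over $\Qb$. Extending scalars to $\Qb_v$ and restricting to $\Pi^g$ yields $|\mathcal S_{v'}|$ distinct elements of $\mathcal S_v$, as required.

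Since $v$ was arbitrary, the traces of $\rho_0$ lie in $\mathcal O_F$. Their conjugates are bounded by $n$, so they form a finite set. By Zariski density the trace is then constant on $H^\circ$. This is impossible for a non-trivial connected semisimple subgroup of $\SL_n\C$.
\end{proof}

\subsection{Hyperk\"ahler Slices}\label{slices section}
In this section and the next, $X$ is projective and $\G$ is non-abelian. By the Lefschetz theorem there is a smooth connected curve $C\subset X$ with $\pi_1C\to\G$ surjective. Its genus is necessarily at least two. Let
$$Z\subset\X(\pi_1C,\GL_n\C)$$
be the image of $\X(\G,G)$. It is closed by Vinberg's theorem, and it is $\C^*$-invariant. The following proposition will allow us to do calculus at every point of $Z$.

\begin{prop}\label{slices}
Let $z\in Z$. There are a product $\M$ of moduli spaces of irreducible representations of $\pi_1C$ and a locally closed submanifold $Y\subset\M$ such that:
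\begin{enumerate}
\item the direct sum map sends $Y$ into $Z$, and sends some point $y\in Y$ to $z$;
\item the tangent spaces of $Y$ are invariant under $I$ and $J$, and contain $R$;
\item for every linear form $b\colon B\to\C$, the holomorphic vector field $\xi_b$ on $Y$ defined by $\varpi|_Y(\xi_b,\cdot)=d(b\circ h)|_Y$ satisfies $dh(\xi_b)=0$.
\end{enumerate}
\end{prop}

For $Y=\M$, property (3) is Hitchin's integrability theorem \cite{H2}. However, commuting Hamiltonians need not commute on a symplectic submanifold, and we shall have to construct the flows on $X$ itself.

Represent $z$ by a reductive representation $\G\to G$ with Zariski closure $L$, and decompose $\C^n=\bigoplus V_i$ into irreducible $L$-modules. Let $\M$ be the product of the irreducible loci of the varieties $\X(\pi_1C,\GL(V_i))$, and let $y\in\M$ be the point defined by our representation. Let $Z_L\ni y$ be the intersection of $\M$ with the image of $\X(\G,L)$. This is a closed, $J$-analytic, $\C^*$-invariant subset of $\M$, and the direct sum map sends it into $Z$.

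The first lemma is a form of Verbitsky's desingularization theorem \cite{Ve}. We include the short proof of what we need.

\begin{lem}\label{branch}
There is a submanifold $Y\subset\M$ with $y\in Y\subset Z_L$ which satisfies (2) and has a dense open subset that is open in $Z_L$.
\end{lem}
\begin{proof}
Let $Z_{\rm reg}$ be the regular locus of $Z_L$ with respect to $J$. The set $i\cdot Z_{\rm reg}$ is also open and dense in $Z_L$, and it is a complex submanifold for $J'=IJ$. By continuity, all tangent spaces of $Z_{\rm reg}$ are invariant under both $J$ and $J'$. They contain $R$, since $Z_L$ is $\C^*$-invariant. The second fundamental form $\beta$ of $Z_{\rm reg}$ is complex bilinear for both structures, so
$$JJ'\beta(v,w)=\beta(Jv,J'w)=J'J\beta(v,w).$$
As $J$ and $J'$ anticommute, $Z_{\rm reg}$ is totally geodesic.

Let $m$ be the complex dimension of $Z_L$ at $y$. Choose regular points $y_j\to y$ at which the dimension is $m$ and whose tangent spaces converge to some $W\subset T_y\M$. The metric $g$ is Ricci-flat and K\"ahler, hence real analytic in $J$-holomorphic coordinates. By analytic continuation there is an $\epsilon>0$, independent of $j$, such that $\exp_{y_j}$ maps the $\epsilon$-ball of $T_{y_j}Z_{\rm reg}$ into $Z_L$. In the limit, for small $\epsilon$, the image $Y$ of the $\epsilon$-ball of $W$ under $\exp_y$ is a real $2m$-dimensional submanifold contained in $Z_L$.

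Near $y$, the set $Z_L$ is a manifold of real dimension $2m$ outside an analytic subset of smaller dimension. That subset is nowhere dense in $Y$, and away from it $Y$ is open in $Z_{\rm reg}$. So (2) holds on a dense subset of $Y$, and by continuity on all of $Y$.
\end{proof}

Our next goal is to move inside $Z_L$ without changing $h$. As on a curve, we do so by twisting with a line bundle on the spectral variety. The point is to choose one that preserves the $L$-tensors.

Let $(E,\theta)=\bigoplus(E_i,\theta_i)$ be the Higgs bundle \emph{on $X$} associated with an arbitrary point of $Z_L$. The joint eigenvalues of $\theta$ form a reduced projective variety $\Sigma\subset T^*X$, finite over $X$. Let $\lambda$ be the tautological $1$-form on $T^*X$. A continuous function $u$ on an open subset of $\Sigma$ is a \emph{primitive} if, for every holomorphic disc $\gamma$ in its domain, $u\circ\gamma$ is holomorphic with differential $\gamma^*\lambda$. Two primitives differ by a locally constant function, because an analytic set is locally connected by chains of holomorphic discs.

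\begin{lem}\label{primitive}
Every point $\zeta\in\Sigma$ has a neighborhood carrying a primitive that vanishes at $\zeta$.
\end{lem}
\begin{proof}
Let $\nu\colon\widetilde\Sigma\to\Sigma$ be a projective resolution of singularities. The holomorphic form $\nu^*\lambda$ is closed, since $\widetilde\Sigma$ is smooth and projective. Its local antiderivatives are locally constant on the compact fiber $F=\nu\inv(\zeta)$. Those that vanish on $F$ therefore patch together to a holomorphic function $\tilde u$ near $F$.

On the reduced fiber product $\widetilde\Sigma\times_\Sigma\widetilde\Sigma$, the function $\tilde u(x)-\tilde u(x')$ has zero differential along the smooth locus. It is thus locally constant, and so it vanishes near $F\times F$. Since $\nu$ is proper, $\tilde u$ descends to a continuous function near $\zeta$. This function is a primitive, because every holomorphic disc in $\Sigma$ lifts locally to $\widetilde\Sigma$ after a ramified change of parameter.
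\end{proof}

For each $p\in X$ we obtain a ball $U_p\ni p$ and a primitive $u_p$ on $\Sigma|_{U_p}$ that vanishes at all points above $p$. Over $U_p\cap U_q$, the \emph{complex conjugate} $\bar u_p-\bar u_q$ is a locally constant function on $\Sigma$. Multiplying the generalized eigenspaces of $\theta$ by its values defines a holomorphic endomorphism $A_{pq}$ of $E$. Locally $A_{pq}$ is a polynomial in the components of $\theta$ with holomorphic coefficients. Hence these endomorphisms commute with $\theta$ and with one another, and they preserve every coherent Higgs subsheaf. They form an additive cocycle. For $s\in\C$, let $(E_s,\theta_s)$ be the Higgs bundle obtained by regluing the restrictions $(E,\theta)|_{U_p}$ by the automorphisms $\exp(sA_{pq})$.

\begin{lem}\label{twist}
The restrictions of the $(E_s,\theta_s)$ to $C$ form a holomorphic curve in $\M$. This curve lies in $Z_L$, and $h$ is constant along it.
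\end{lem}
\begin{proof}
Regluing respects the decomposition $\bigoplus E_i$ and does not change the characteristic polynomial. By continuity in $s$, it does not change Chern classes. For the same reason, the bijection it induces on Higgs subsheaves preserves rank and degree. So each summand remains stable with vanishing Chern classes, and corresponds to an irreducible representation of $\G$, hence of $\pi_1C$.

It remains to see that the monodromy stays in $L$. By Proposition \ref{NAH} it suffices that the $L$-tensors survive the regluing, that is, that $A_{pq}$, acting as a derivation, annihilates each $L$-tensor $\tau$. Off a proper analytic subset $D\subset X$, the variety $\Sigma$ is an unramified cover of $X$. Its local sheets are holomorphic $1$-forms $\alpha_j$, and the branches $u_{p,j}$ of $u_p$ satisfy $du_{p,j}=\alpha_j$.

Decompose $\tau\in H^0(E^{\otimes m})$ locally according to the generalized eigenspaces. Since $\theta\tau=0$, the component indexed by $(j_1,\dots,j_m)$ vanishes unless $\alpha_{j_1}+\dots+\alpha_{j_m}=0$ identically. In that case $u_{p,j_1}+\dots+u_{p,j_m}$ is constant. Continue this sum along a path in $U_p\setminus D$ tending to $p$. Every branch of $u_p$ tends to zero, so the constant is zero. The same holds for $q$. Taking complex conjugates, we find that $A_{pq}\tau=0$ off $D$, and hence everywhere.
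\end{proof}

To identify this flow we introduce the \emph{spectral energy}
$$k=\frac i2\int_C\sum_{j=1}^n\lambda_j\wedge\bar\lambda_j,$$
where $\lambda_1,\dots,\lambda_n$ are the eigenvalues of a Higgs field on $C$. It is a continuous function on $B$, positive away from the origin, with $k(e^s\cdot x)=e^{2s}k(x)$. We use the same symbol for a function on $B$ and for its composition with $h$. By Schur's inequality for matrices,
\begin{equation}\label{schur}
k\le f,\quad\text{with equality if and only if $\theta$ is normal.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{slices}]
Take $Y$ from Lemma \ref{branch}. Only (3) remains to be proved, and by continuity it suffices to prove it on a dense open subset $Y_0\subset Y$.

\emph{The set $Y_0$.} For $x\in Y$, consider the number of distinct eigenvalues of the Higgs field at a general point of $C$. This number is bounded and lower semicontinuous in $x$, so it is locally constant on a dense open set. On that set, the points of $C$ with fewer distinct eigenvalues are the zeros of a subdiscriminant, a non-zero section of a line bundle depending holomorphically on $x$. We call them \emph{branch points}. Their number is again locally constant on a dense open set, and there they move holomorphically with $x$. Let $Y_0$ be the part of this last set where $Y$ is open in $Z_L$.

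For $x\in Y_0$, the distinct eigenvalues form an unramified cover of the complement of the branch points. Let $\widetilde C$ be its smooth compactification, which may be disconnected. It carries the tautological holomorphic form $\lambda$ and a locally constant multiplicity function $m$.

\emph{The derivative of $k$.} Let $v\in T_xY$. Let $\dot\lambda$ be the derivative of the eigenvalues in the direction $v$, taken at a fixed point of $C$. We check that $\dot\lambda$ is holomorphic on all of $\widetilde C$. Let $\zeta$ be a local coordinate near a branch point $p(x)$, and put $\zeta=p(x)+t^N$ with $N=n!$. Each eigenvalue becomes $\mu(t,x)\,d\zeta$ with $\mu$ single-valued and bounded, hence holomorphic. Differentiating at fixed $\zeta$ gives
$$\dot\lambda=\big(Nt^{N-1}\dot\mu-\dot p\,\partial_t\mu\big)\,dt,$$
which has no pole. The same formula shows that $\dot\lambda/d\zeta=O(|\zeta-p(x)|\inv)$, locally uniformly in $x$. This bound is uniformly integrable, so we may differentiate under the integral sign. Thus $k$ is $C^1$ on $Y_0$, and
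\begin{equation}\label{dk}
\partial k(v)=\frac i2\int_{\widetilde C}m\,\dot\lambda\wedge\bar\lambda.
\end{equation}

\emph{The derivative of the twist.} Let $w$ be the tangent vector at $s=0$ to the curve of Lemma \ref{twist} through $x$. Since $Y$ is a neighborhood of $x$ in $Z_L$, we have $w\in T_xY$. Moreover $dh(w)=0$.

Cover $C$ by finitely many small discs $D_p\subset U_p\cap C$ centered at points $p\in C$, with no branch point in $D_p\setminus\{p\}$. If the discs are small enough, $\Sigma|_{D_p}$ is a union of holomorphic discs centered above $p$. On each of them, $u_p$ is the integral from $p$ of the corresponding eigenvalue of $\theta|_C$. So over $D_p$ we may regard $u_p$ as the holomorphic function on $\widetilde C$ that satisfies $du_p=\lambda$ and vanishes above $p$.

Let $(\chi_p)$ be a partition of unity subordinate to this cover. Up to sign, $w$ is represented by $(a,0)$, where $a=\sum_pA_{pq}\,\dbar\chi_p$ on $D_q$. The form $a$ acts on the generalized eigenspaces of $\theta|_C$ as multiplication by
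$$\sum_p(\bar u_p-\bar u_q)\,\dbar\chi_p=\dbar\psi-\bar\lambda,\qquad\text{where }\psi=\sum_p\chi_p\bar u_p\in C^\infty(\widetilde C).$$
Represent $v$ by $(a',\phi')$. By first-order perturbation theory, the diagonal block of $\phi'$ on a generalized eigenspace has trace $m\dot\lambda$. As $\dot\lambda$ is holomorphic, Stokes' theorem gives
$$\int_C\tr(a\wedge\phi')=\int_{\widetilde C}m\,(\dbar\psi-\bar\lambda)\wedge\dot\lambda=\int_{\widetilde C}m\,\dot\lambda\wedge\bar\lambda.$$
Comparing with \eqref{dk}, we find a constant $c\neq0$ such that $\partial k(v)=c\,\varpi(w,v)$ for all $v\in T_xY$.

\emph{Conclusion.} For any linear form $b$ we now have
$$\partial k(\xi_b)=c\,\varpi(w,\xi_b)=-c\,b(dh(w))=0$$
on $Y_0$. Since $k$ is real, it is constant along each local complex integral curve $t\mapsto x(t)$ of $\xi_b$ in $Y_0$. At each point of $C$, the integrand $\sum_j|\lambda_j|^2$ defining $k(x(t))$ is a continuous subharmonic function of $t$. Its integral over $C$ is constant, so equality holds in the mean value inequality and the integrand is harmonic. Away from the branch points its Laplacian in $t$ is $4\sum_j|\partial_t\lambda_j|^2$. Hence the eigenvalues do not depend on $t$, that is, $dh(\xi_b)=0$.
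\end{proof}

\subsection{The Maximum Principle}
We keep the notation of Section \ref{slices section}.

\begin{prop}\label{bounded}
Suppose that every Hodge representation $\G\to G$ is bounded. Then $f=k$ on $Z$, and every representation $\G\to G$ with semisimple Zariski closure is bounded.
\end{prop}

The function $k$ need not be smooth, so we work with smooth substitutes for it. Let $\kappa\colon B\setminus\{0\}\to(0,\infty)$ be any smooth function with $\kappa(e^s\cdot x)=e^{2s}\kappa(x)$, and put $\kappa(0)=0$. Since $h$ is proper, $\kappa$ is a proper continuous function on $Z$. The next lemma says that the maximum of $f$ on the level set $\{\kappa=r\}$ is a convex function of $r$.

\begin{lem}\label{maximum}
Let $\Phi\colon\mathbb R\to\mathbb R$ be smooth with $\Phi''<0$. Then $f-\Phi\circ\kappa$ has no local maximum on $Z\setminus h\inv(0)$.
\end{lem}
\begin{proof}
Suppose that $z$ is a local maximum, and let $y\in Y$ be as in Proposition \ref{slices}. Put $r=\kappa(z)>0$ and $\varphi(s)=f(e^s\cdot y)$. The function $\varphi(s)-\Phi(e^{2s}r)$ has a local maximum at $s=0$, so
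$$\varphi'(0)=2r\Phi'(r),\qquad\varphi''(0)\le4r\Phi'(r)+4r^2\Phi''(r).$$
It follows that
\begin{equation}\label{positive}
2\varphi'(0)-\varphi''(0)\ge-4r^2\Phi''(r)>0.
\end{equation}

Let $b$ be the complex linear form on $B$ whose real part is the differential of $\Phi\circ\kappa$ at $h(y)$. The point $y$ is critical for $f-\Phi\circ\kappa$ on $Y$. So for all $v\in T_yY$,
$$g(R,v)=df(v)=\mathrm{Re}\,b(dh(v))=\mathrm{Re}\,\varpi(\xi_b,v)=g(J\xi_b,v).$$
Both $R$ and $J\xi_b$ are tangent to $Y$, and therefore $\xi_b=-JR$ at $y$. Let $\gamma$ be the complex integral curve of $\xi_b$ through $y$. By Proposition \ref{slices}(3), $\kappa$ is constant along $\gamma$, so $f\circ\gamma$ has a local maximum at $0$. But $\Delta(f\circ\gamma)(0)>0$ by Corollary \ref{identities}(2) and \eqref{positive}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
We first show that $f$ vanishes on the compact $\C^*$-invariant set $Z\cap h\inv(0)$. Take a point where $f$ attains its maximum on this set, and lift it to $y\in\M$ as above. By Corollary \ref{identities}(1) we have $|R_y|^2=\varphi'(0)=0$, so the point is fixed by $\C^*$. The restriction map $\X(\G,\GL_n\C)\to\X(\pi_1C,\GL_n\C)$ is injective and equivariant, so the point comes from a Hodge representation $\G\to G$. By hypothesis this representation is bounded, and the maximum is zero.

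Now let $z_0\in Z\setminus h\inv(0)$ and $\delta>0$. Approximating $k$ on the unit sphere of $B$ and extending homogeneously, choose $\kappa$ as above with $k\le\kappa\le(1+\delta)k$. Put $r_0=\kappa(z_0)$. Let $z$ maximize $f$ on $Z\cap\{\kappa=r_0\}$, and put $c=f(z)/r_0$. For $\epsilon>0$ consider
$$\Phi(r)=cr+\epsilon r(r_0-r).$$
The function $f-\Phi\circ\kappa$ is non-positive where $\kappa=0$ and where $\kappa=r_0$. By Lemma \ref{maximum}, it is non-positive on the whole compact set $Z\cap\{\kappa\le r_0\}$. Letting $\epsilon\to0$ gives $f\le c\kappa$ on this set.

In particular, $\varphi(s)=f(e^s\cdot z)$ satisfies $\varphi(s)\le e^{2s}\varphi(0)$ for $s\le0$, whence $\varphi'(0)\ge2\varphi(0)$. By Corollary \ref{identities}(1), the Higgs field of $z$ is normal. Using \eqref{schur} we obtain
$$f(z_0)\le f(z)=k(z)\le\kappa(z)=\kappa(z_0)\le(1+\delta)k(z_0).$$
As $\delta$ was arbitrary, $f=k$ on $Z$. By \eqref{schur} again, every point of $Z$ has normal Higgs field.

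Finally, let $\rho\colon\G\to G$ have semisimple Zariski closure $H$, and let $(E,\theta)$ be its Higgs bundle on $C$. Let $C'\subset C$ be the complement of the branch points. Since $\theta$ is normal, $E$ is locally on $C'$ the orthogonal direct sum of the holomorphic eigenbundles of $\theta$. These are therefore parallel for the Chern connection $\nabla$. They are preserved by $\theta$ and $\theta^*$, so they are parallel for the flat connection. Thus $\pi_1C'$, which surjects onto $\G$, permutes the eigenspaces at any point of $C'$, and $H^\circ$ preserves each of them.

The Higgs field annihilates the $H$-tensors, so it takes values in the Lie algebra of $H$. This Lie algebra is perfect, so it acts with trace zero on each eigenspace. Hence all eigenvalues of $\theta$ vanish. Being normal, $\theta$ is zero, and $\rho(\G)=\rho(\pi_1C)$ is bounded.
\end{proof}

\subsection{Proof of the Main Theorem}
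Suppose that some representation $\G\to G$ is not virtually solvable, and let $X_0$ be the projective variety given by Proposition \ref{unbounded}. Its fundamental group has an unbounded representation in $G$ with semisimple Zariski closure, and in particular it is non-abelian. By Proposition \ref{bounded}, it has an unbounded Hodge representation in $G$. This pulls back to an unbounded Hodge representation of $\G$. We have proved Theorem \ref{hodge}, which is the implication (3)$\Rightarrow$(4) of Theorem \ref{main}. Proposition \ref{retraction} gives (4)$\Rightarrow$(1), and Proposition \ref{localization} gives (1)$\Rightarrow$(2)$\Rightarrow$(3).\qed

\begin{proof}[Proof of Corollary \ref{flawed}]
If all linear representations of $\G$ are virtually nilpotent, then $\G$ is flawed by Proposition \ref{retraction}. Conversely, a flawed K\"ahler group satisfies (2) for every $\GL_n\C$, so all of its linear representations are virtually solvable. Suppose that one of them is not virtually nilpotent. Then a finite index subgroup of $\G$, which is again a K\"ahler group, has a solvable quotient that is not virtually nilpotent. Delzant \cite{De} proved that such a K\"ahler group has a finite index subgroup mapping onto the group of a closed orientable surface of genus at least two. Inducing a Fuchsian representation from that subgroup gives a linear representation of $\G$ which is not virtually solvable, a contradiction.
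\end{proof}

\end{document}
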